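\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\s}{\Sigma}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exmp}[theo]{Example}
\numberwithin{equation}{section}

\title{One-dimensional reduction around a generic fold-fold singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonet-Reves, Larrosa and M-Seara which characterizes the codimension one fold-fold singularities of planar Filippov systems. The equivalences are constructed on the discontinuity curve and extended to the plane by a single formula. The proof also shows that the original statement needs one correction: in the visible-invisible case with sliding, the curvature of the invisible orbit must not be twice that of the visible one. At this exceptional value we prove that the singularity is still stable among fold-folds, but that its unfolding is not.
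\end{abstract}

\section{Introduction}

A planar Filippov system has a fold-fold singularity when its two vector fields have a quadratic tangency with the discontinuity curve $\s$ at the same point. These points appear in the book of Filippov \cite{Fil}. Their seven usual types and the corresponding normal forms are listed in \cite{KRG}, and are revisited in \cite{GST} from the point of view of $\s$-equivalence; see also \cite{CT}. General systems are treated by Bonet-Reves, Larrosa and M-Seara in \cite[Theorem 2.6]{BLS}. That theorem says that the set $\Lambda^F$ of fold-folds which are structurally stable inside the bifurcation set is given by three explicit conditions, (A), (B) and (C) below, and that it is an embedded submanifold of codimension one. It is the starting point of their study of the regularized system, and it is the result we are concerned with here.

The proof in \cite{BLS} determines the phase portraits in six propositions, one for each combination of visibilities and directions. For the construction of the homeomorphisms it refers to the ideas of \cite{GST}, and it does not discuss the necessity of the conditions. We replace the six propositions by three observations, which also produce the homeomorphisms.
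\begin{itemize}
\item A homeomorphism of $\s$ which respects the folds, the pseudo-equilibrium and the involutions of the invisible folds extends to an equivalence. In flow-box coordinates the extension is $(x,c)\mapsto(k(x),g_\pm(c))$.
\item In a coordinate on $\s$ where one involution is $u\mapsto-u$, the folds lie at $0$ and $t$, and the pseudo-equilibrium, if there is one, lies at approximately $t/(1-\kappa)$. Here $\kappa$ is the ratio of the curvatures of the two tangent orbits. Unless both folds are invisible, an odd piecewise affine map is then all that is needed.
\item If both folds are invisible, the displacement of the return map is a convex function whose minimum is exactly $2t$.
\end{itemize}
We use only the Implicit Function Theorem and the regular dependence of solutions of differential equations on their data.

The second observation reveals an exception. For $\kappa=2$ the pseudo-equilibrium is, to first order, the image of the visible fold under the involution. We prove that such systems do not belong to $\Lambda^F$, although they satisfy (C). Thus the statement in \cite{BLS} cannot hold exactly as printed, and Theorem \ref{main} proves it with this one necessary correction. As we recall it, a splitting of this visible-invisible type is the subject of \cite{Sil}. We have not been able to compare our condition with that text or with \cite[\S19]{Fil}, and we claim no priority for it.

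Several ingredients are known. The defining function of the submanifold comes from \cite{BLS}, as does the remark that the return map matters even in the presence of sliding. Defining an equivalence first on $\s$ and then along the orbits is the strategy of \cite{GST,LTS}. Pairs of involutions were used for fold-folds by Teixeira \cite{Tei}; see \cite{GT} for dimension three. Lemma \ref{chart} is the Morse lemma for a first integral, in the spirit of Vishik's normal form \cite{Vis}. Fundamental domains, and the counting of iterates near a saddle-node, are classical tools of one-dimensional dynamics.

Section \ref{sec:statement} contains the definitions and the statement, and Section \ref{sec:proof} the proof. A lemma on the change of parameter, needed only because we do not allow the neighborhoods to shrink with the parameter, is proved in the Appendix.

\section{Generic fold-fold singularities of a planar Filippov system}\label{sec:statement}

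Let $\U$ be an open disc centered at the origin $\0$, and let $\s=\U\cap\{y=0\}$, which we parametrize by $x$. Let $\ZZ$ be the Banach space of pairs $Z=(X,Y)$ of $C^r$ vector fields on $\overline\U$, with $r\ge1$. The field $X=(X^1,X^2)$ acts on $y>0$ and $Y=(Y^1,Y^2)$ on $y<0$. Orbits cross $\s$ where $X^2Y^2>0$. On the sliding region $\s^s=\{X^2<0<Y^2\}$ and on the escaping region $\s^e=\{Y^2<0<X^2\}$ they follow
\begin{equation}\label{sliding}
Z^s=\frac{Y^2X^1-X^2Y^1}{Y^2-X^2},
\end{equation}
whose zeros are the pseudo-equilibria.

A \emph{fold} of $X$ is a point of $\s$ where $X^2=0$ and $X^1X^2_x\neq0$, and similarly for $Y$. At the respective folds, the orbits have signed curvatures
\[
a=X^2_x/X^1,\qquad b=Y^2_x/Y^1 .
\]
The fold of $X$ is \emph{visible} if $a>0$, and that of $Y$ if $b<0$. Otherwise they are \emph{invisible}.

We work in the open subset of $\ZZ$ where each of $X$ and $Y$ has exactly one tangency with $\overline\s$, and this tangency is a fold lying in $\s$. We call the folds $T_X$ and $T_Y$, and set
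\[
\lambda(Z)=T_X-T_Y,\qquad \F=\lambda^{-1}(0).
\]
Any system with a fold-fold at the origin belongs to $\F$ if $\U$ is small. For $Z\in\F$ we define the following numbers, all evaluated at the fold-fold point.

If both folds are invisible and $r\ge2$, we put
\begin{equation}\label{mu}
\mu=\beta_Y-\beta_X,\qquad \beta_X=\frac13\Big(-\frac{X^2_{xx}}{X^2_x}+2\,\frac{X^1_x+X^2_y}{X^1}\Big),
\end{equation}
with the same formula for $\beta_Y$. By Lemma \ref{chart} below, $\mu$ is the quadratic coefficient of the generalized return map.

If the visibilities are opposite we assume that the visible fold is that of $X$, which is achieved by the reflection $y\mapsto-y$. In every case we put
\[
\kappa=b/a,
\]
so that $\kappa<0$ exactly when the folds have the same visibility. When $\kappa>0$, the field $Z^s$ is defined around the fold-fold if and only if $X^1Y^1<0$, and its limit there is
\begin{equation}\label{gamma}
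\gamma=\frac{X^1Y^1\,a\,(\kappa-1)}{Y^2_x-X^2_x}.
\end{equation}
We call the fold-fold \emph{resonant} if $X^1Y^1<0$ and $\kappa=2$.

The next definitions are those of \cite{GST,BLS,LTS}, with the neighborhoods made explicit. We keep a neighborhood $W$ of the singularity fixed, so that the equivalences cannot miss the objects born in the bifurcation.

\begin{defi}
We say that $Z$ and $\tilde Z$ are \emph{$\s$-equivalent on $W$}, and write $Z\sim\tilde Z$, if there is an orientation preserving homeomorphism $h:N\to\tilde N$, between open subsets of $\U$ which both contain $W$, with the following properties. It maps $N\cap\s$ onto $\tilde N\cap\s$, the oriented orbits of $Z$ in $N\setminus\s$ onto those of $\tilde Z$, and the oriented orbits of $Z^s$ onto those of $\tilde Z^s$.
\end{defi}

Such a map carries Filippov trajectories to Filippov trajectories. It also preserves the folds and their visibility. Indeed, in a given open half-plane, a point of $\s$ is an end point of one arc of orbit if the field is transverse, of two arcs at a visible fold, and of none at an invisible fold.

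\begin{defi}
Given $W$, let $\Xi_0$ be the set of systems which are equivalent to all nearby systems, and let $\ZZ_1=\ZZ\setminus\Xi_0$. A \emph{versal unfolding} of an element of $\F$ is a $C^1$ curve $Z^\alpha$ through it with $\frac{d}{d\alpha}\lambda(Z^\alpha)\ne0$ at $\alpha=0$. Two unfoldings are \emph{weakly equivalent} if $Z^\alpha\sim\tilde Z^{m(\alpha)}$ for all small $\alpha$, where $m$ is a local homeomorphism with $m(0)=0$.

A system $Z^0\in\F$ belongs to $\Lambda^F$ if, for every small enough neighborhood $W$ of its fold-fold point, it has a neighborhood $\V$ such that each $Z\in\V\cap\ZZ_1$ is equivalent to $Z^0$, and the versal unfoldings of $Z$ are weakly equivalent to those of $Z^0$.
\end{defi}

\begin{theo}\label{main}
For $Z^0\in\F$ consider the following conditions:
\begin{enumerate}[(A)]
\item both folds are visible;
\item both folds are invisible and $\mu\ne0$ (this condition is never met if $r=1$);
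\item the folds have opposite visibility, and $\gamma\neq0$ if $Z^s$ is defined around the fold-fold.
\end{enumerate}
Then:
\begin{enumerate}[(i)]
\item $Z^0$ is equivalent, on small neighborhoods of its fold-fold, to all nearby systems of $\F$ if and only if it satisfies (A), (B) or (C).
\item $Z^0\in\Lambda^F$ if and only if it satisfies (A), (B) or (C) and is not resonant.
\item Both $\Lambda^F$ and the set of systems satisfying (A), (B) or (C) are embedded submanifolds of $\ZZ$ of codimension one.
\end{enumerate}
\end{theo}

\begin{rem}\label{manifold}
Item (iii) follows at once from (ii). By the Implicit Function Theorem $\lambda$ is $C^1$, and
\[
D\lambda_Z(\hat X,\hat Y)=\frac{\hat Y^2}{Y^2_x}(T_Y,0)-\frac{\hat X^2}{X^2_x}(T_X,0).
\]
This functional is not zero, so $\F$ is an embedded hypersurface, and both sets in (iii) are defined in $\F$ by open conditions. The formula also shows that versal unfoldings exist and are those described in \cite{BLS}. Finally, a system of $\F$ whose fold-fold lies in $W$ belongs to $\ZZ_1$, since it is a limit of systems with no fold-fold.
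\end{rem}

\section{The equivalences near a fold-fold singularity}\label{sec:proof}

We fix $Z^0\in\F$ and translate its fold-fold to the origin. From now on $\V$ is an open neighborhood of $Z^0$, which we shrink finitely many times. Objects associated with $\tilde Z$ carry a tilde.

\subsection{Reduction to the discontinuity curve}

Near the origin the orbits of $X$ are the graphs of the solutions of $dy/dx=p_X(x,y)$, where $p_X=X^2/X^1$. Let $\eta_X(x,c)$ be the solution with $\eta_X(0,c)=c$. Take $I=[-\delta,\delta]$ and $\V$ so small that $\eta_X$ is defined on $I\times I$, that $(p_X)_x(x,0)\neq0$ on $I$, and that $\eta_X(x,-\delta)<0<\eta_X(x,\delta)$. In the coordinates $(x,c)$ the orbits are horizontal, $\s$ is a graph $c=f_X(x)$ with $|f_X|<\delta$, and the upper half-plane is $c>f_X(x)$. We do the same for $Y$, to which the next lemma applies as well.

\begin{lemma}\label{chart}
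One has $f_X=f_X(T_X)-\sgn(a)\,u_X^2$, where $u_X\in C^r(I)$ satisfies $u_X'>0$ and depends continuously on $X$. If $r\geq2$, the involution $\phi_X=u_X^{-1}\circ(-u_X)$ satisfies $\phi_X''(T_X)=2\beta_X$, and along a $C^1$ curve $X^\alpha$ the function $u_X$ is $C^1$ in $(\alpha,x)$.
\end{lemma}

\begin{proof}
We drop the index $X$. Recall that $\eta_c=\exp\int_0^xp_y(s,\eta(s,c))\,ds$. Differentiating $\eta(x,f(x))=0$ gives $f'(x)=(x-T)w(x)$, where
\[
w(x)=-\frac1{\eta_c(x,f(x))}\int_0^1p_x(T+s(x-T),0)\,ds
\]
is $C^{r-1}$ and has the sign of $-a$. So we can take
\[
u=(x-T)\sqrt v,\qquad v(x)=\int_0^1s\,|w(T+s(x-T))|\,ds .
\]
From $2uu'=(x-T)|w|$ we get $u'=|w|/(2\sqrt v)$, first for $x\ne T$ and then at $T$ by continuity. Hence $u$ is $C^r$. These formulas also give the assertions about the dependence on $X$ and $\alpha$. Finally, differentiating $u\circ\phi=-u$ twice at $T$, where $\phi'=-1$ and $f'=0$, we obtain
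\[
\phi''=-2\frac{u''}{u'}=-2\frac{v'}{v}=-\frac43\,\frac{w'}{w}=-\frac43\Big(\frac{p_{xx}}{2p_x}-p_y\Big)=2\beta_X.\qedhere
\]
\end{proof}

The involution $\phi_X$ exchanges the two points where an orbit of $X$ meets $\s$. For $Z^0$ the lemma gives $\phi_Y-\phi_X=\mu x^2+o(x^2)$ and $\phi_Y\circ\phi_X=x+\mu x^2+o(x^2)$.

Until Section \ref{sec:degenerate} we assume (A), (B) or (C). If $X^1Y^1(\0)<0$, this implies $\kappa\ne1$. For $\delta$ and $\V$ small, $(p_Y-p_X)(x,0)$ then has nonzero derivative on $I$ and a unique zero $Q$, which depends continuously on $Z$. This is the only zero in $I$ of the numerator $X^1Y^1(p_Y-p_X)$ of \eqref{sliding}. If $X^1Y^1(\0)>0$, then $Z^s$ has the sign of $X^1$, being a convex combination of $X^1$ and $Y^1$, and we put $Q=T_Y$ by convention. In both cases, \emph{the signs of $X^2$, $Y^2$ and $Z^s$ at $x\in I$ depend only on the position of $x$ relative to $T_X$, $T_Y$ and $Q$}.

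For a compact interval $J\subset I$ we consider the box
\[
B(J)=\{(x,y):\ x\in J,\ \eta_Y(x,-\delta)\le y\le\eta_X(x,\delta)\}.
\]

\begin{lemma}\label{extension}
Let $Z,\tilde Z\in\V$, and let $k:J\to\tilde J$ be an increasing homeomorphism between compact subintervals of $I$ such that:
\begin{enumerate}[(a)]
\item $T_X$, $T_Y$, $Q$ are interior to $J$ and are sent to $\tilde T_X$, $\tilde T_Y$, $\tilde Q$;
\item if the fold of $X$ is invisible, then $k(\phi_X(x))=\tilde\phi_X(k(x))$ whenever $x,\phi_X(x)\in J$, and likewise for $Y$.
\end{enumerate}
Then $k$ extends to a $\s$-equivalence between the interiors of $B(J)$ and $\tilde B(\tilde J)$.
\end{lemma}

\begin{proof}
Write $f=f_X$ and $T=T_X$. The upper half of the box is $\{x\in J,\ f(x)\le c\le\delta\}$. The point $T$ cuts $J$ into two closed intervals $J_\pm$ on which $f$ is strictly monotone, and
\[
g_\pm=\tilde f\circ k\circ(f|_{J_\pm})^{-1}
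\]
are increasing homeomorphisms which send $f(T)$ to $\tilde f(\tilde T)$.

If the fold is visible, $f(T)$ is the upper end of both domains. We extend both maps by the increasing affine map from $[f(T),\delta]$ onto $[\tilde f(\tilde T),\delta]$. If the fold is invisible, $f(T)$ is the lower end of both domains, and by (b) one of the maps is a restriction of the other. We extend the latter affinely up to $\delta\mapsto\delta$ and use it for both signs. In either case $g_-=g_+$ on $[f(T),\delta]$. Therefore
\[
h(x,c)=(k(x),g_\pm(c)),\qquad x\in J_\pm,
\]
is a well defined homeomorphism between the upper halves of the boxes, and it equals $k$ on $\s$. A horizontal segment can meet $x=T$ only at a height $c\geq f(T)$, so $h$ sends horizontal segments to horizontal segments, and so does $h^{-1}$. The direction of time is preserved because $X^1$ and $\tilde X^1$ have the same sign.

The lower halves are treated in the same way, and the two maps agree on $\s$. By (a), the regions of $\s$ and the sign of $Z^s$ are preserved.
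\end{proof}

It remains to find $k$. For each system we use its own function $u=u_Y$ as the coordinate on $\s$. Then
\[
T_Y=0,\qquad\phi_Y(u)=-u,
\]
and condition (b) holds for $Y$ as soon as $k$ is odd. We call $t$ and $q$ the coordinates of $T_X$ and $Q$; note that $t$ has the sign of $\lambda$. Fix a small $\rho>0$, and shrink $\V$ so that the coordinate covers $[-\rho,\rho]$ and $|t|,|q|<\rho/2$. The boxes over $\{|u|\le\rho/2\}$ contain a common neighborhood of the origin in their interiors. In what follows $W$ is any neighborhood of the origin contained in it.

\begin{lemma}\label{order}
If $X^1Y^1(\0)<0$, then
\begin{equation}\label{theta}
q=\theta\,t,\qquad\text{where}\quad\theta\to\frac1{1-\kappa}\quad\text{as } Z\to Z^0 .
\end{equation}
Whatever the sign of $X^1Y^1(\0)$, the following holds for $\V$ small. If $t=\tilde t=0$, or if $t\tilde t>0$ and $Z^0$ is not resonant, there is an odd increasing homeomorphism $k_0$ of $[-\rho,\rho]$ with $k_0(t)=\tilde t$ and $k_0(q)=\tilde q$.
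\end{lemma}

\begin{proof}
By the Mean Value Theorem, the equation $p_X=p_Y$ at $Q$ reads $a_1(q-t)=b_1q$, where $a_1$ and $b_1$ are derivatives of $p_X$ and $p_Y$ with respect to $u$ at intermediate points. As $b_1/a_1\to\kappa$, this gives \eqref{theta}. If $\kappa\ne2$ the limit of $\theta$ is not $0$ or $\pm1$, so the order of the points $0,\pm t,\pm q$ depends only on the sign of $t$. This is also true when $X^1Y^1(\0)>0$, since then $q=0$. We interpolate linearly between these points and $\pm\rho$. If $t=\tilde t=0$, then $q=\tilde q=0$ and we take the identity.
\end{proof}

\subsection{The visible-visible and visible-invisible cases}

\begin{prop}\label{AC}
Assume (A) or (C), and let $Z,\tilde Z\in\V$. If $t=\tilde t=0$, or if $t\tilde t>0$ and $Z^0$ is not resonant, then $Z\sim\tilde Z$.
\end{prop}

\begin{proof}
The fold of $X$ is visible and $k_0$ is odd, so Lemma \ref{extension} applies to $k=k_0$.
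\end{proof}

\subsection{The invisible-invisible case}

Assume (B) and consider the return map $R=\phi_X\circ\phi_Y$, that is, $R(u)=\phi_X(-u)$. It is increasing, and since $\phi_X$ is a decreasing involution which fixes $t$,
\begin{equation}\label{reversible}
R^{-1}(u)=-R(-u),\qquad R(-t)=t,\qquad R'(-t)=1 .
\end{equation}
An odd map conjugates $\phi_X$ to $\tilde\phi_X$ if and only if it conjugates $R$ to $\tilde R$.

For $Z^0$ we have $R''(0)=-2\mu/u_Y'(0)\ne0$. If $\mu>0$ we replace $u$ by $-u$ for all systems at once. This does not affect Lemma \ref{order}; it makes $R''(0)>0$, and now $t$ has the sign of $-\mu\lambda$. Choosing first $\rho$ and then $\V$ small, the displacement $d(u)=R(u)-u$ of every $Z\in\V$ satisfies
\[
d''>0\quad\text{and}\quad|d|<\rho/4\quad\text{on }[-\rho,\rho],\qquad d(\pm\rho)>0 .
\]
By \eqref{reversible}, the minimum of $d$ is $d(-t)=2t$, and the zeros of $d$ are symmetric about $0$. So $R$ has two fixed points $\pm z$, with $z>|t|$, if $t<0$; one fixed point $z=0$ if $t=0$; and none if $t>0$.

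\begin{prop}\label{B}
Assume (B), and let $Z,\tilde Z\in\V$ satisfy $\sgn t=\sgn\tilde t$. If $t>0$, suppose in addition that
\begin{equation}\label{turns}
R^n(t)\ \text{ and }\ \tilde R^n(\tilde t)\ \text{ both lie in }(\rho/2,\rho)\ \text{ for some } n\geq0 .
\end{equation}
Then $Z\sim\tilde Z$.
\end{prop}

\begin{proof}
If $t\ne0$, the interval $D=[-|t|,|t|]$ is a fundamental domain of $R$, because $R(-t)=t$. It contains $q$: either $q=0$, or \eqref{theta} holds with $\kappa<0$. Define
\[
k=\tilde R^{\,j}\circ k_0\circ R^{-j}\quad\text{on }R^j(D).
\]
The pieces fit together since $k_0(\pm t)=\pm\tilde t$. The resulting map conjugates $R$ to $\tilde R$, and it is odd by \eqref{reversible}. If $t>0$ we use $|j|\le n$. This defines $k$ from $[-R^n(t),R^n(t)]$ onto $[-\tilde R^n(\tilde t),\tilde R^n(\tilde t)]$. If $t<0$ we use all $j\in\mathbb Z$. This defines $k$ from $(-z,z)$ onto $(-\tilde z,\tilde z)$.

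If $t\le0$ we still have to define $k$ for $z\le|u|\le\rho$. The backward iterates of $[R^{-1}(\rho),\rho]$ tile $(z,\rho]$. We send this interval onto $[\tilde R^{-1}(\rho),\rho]$ by an increasing affine map, extend by $k\circ R^{-1}=\tilde R^{-1}\circ k$, and put $k(z)=\tilde z$. On $[-\rho,-z]$ we put $k(u)=-k(-u)$, which is again a conjugacy by \eqref{reversible}.

In all cases Lemma \ref{extension} applies, with $J$ and $\tilde J$ containing $[-\rho/2,\rho/2]$.
\end{proof}

Condition \eqref{turns} serves only to make both boxes contain $W$. For two unfoldings it can be arranged by a change of parameter, as we show in the Appendix.

\begin{lemma}\label{parameter}
Assume (B). Two versal unfoldings $Z^\alpha$ and $\tilde Z^\alpha$ of systems in $\V\cap\F$ can be parametrized so that $t=\tilde t=\alpha$. There is then an increasing local homeomorphism $m$, with $m(0)=0$, such that $Z^\alpha$ and $\tilde Z^{m(\alpha)}$ satisfy \eqref{turns} for all small $\alpha>0$.
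\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency]
Item (i) is the case $t=\tilde t=0$ of Propositions \ref{AC} and \ref{B}.

Suppose now that $Z^0$ is not resonant, and let $Z\in\V\setminus\F$. In case (B) with $t>0$, the orbit of $t$ advances by steps of length between $2t$ and $\rho/4$, so it enters $(\rho/2,\rho)$. By continuity, \eqref{turns} holds for all $\tilde Z$ near $Z$. Hence in every case the two propositions give $Z\in\Xi_0$.

It follows that $\V\cap\ZZ_1\subset\F$, and by (i) the systems of this set are equivalent to $Z^0$. Their versal unfoldings are weakly equivalent to those of $Z^0$. In cases (A) and (C) this follows from Proposition \ref{AC}, taking $\lambda$ as the parameter of both unfoldings. In case (B) it follows from Proposition \ref{B} and Lemma \ref{parameter}.
\end{proof}

\begin{rem}
The bifurcation diagrams of \cite{BLS} can be read from the proof. Let $X^1Y^1(\0)<0$ and $\lambda\ne0$. At $Q$ we have $p_X=p_Y\ne0$, hence $X^2Y^2<0$, and $Q$ is a pseudo-equilibrium whose position is given by \eqref{theta}. By \eqref{sliding} it is a pseudo-saddle if $a>b$ and a pseudo-node if $a<b$. This holds in the resonant case too. In case (B) the points $\pm z$ give a unique crossing cycle or pseudo-cycle, which is hyperbolic and exists exactly when $\mu\lambda>0$.
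\end{rem}

\subsection{The degenerate cases}\label{sec:degenerate}

\begin{proof}[Proof of Theorem \ref{main}: necessity]
Let $W$ be any neighborhood of the origin. In each of the three remaining cases we take two systems $Z_\pm\in\F$ arbitrarily close to $Z^0$, with their fold-fold at the origin. They belong to $\ZZ_1$ by Remark \ref{manifold}, and an equivalence between $Z^0$ and $Z_\pm$ must fix the origin.

\emph{Two invisible folds, and (B) fails.} If $r\ge2$, then $\mu=0$, and we add $\pm\e y$ to $Y^2$. By \eqref{mu}, the coefficients $\mu$ of $Z_\pm$ have opposite signs. If $r=1$ we reach the same situation by smoothing $Z^0$ and changing $Y^2_{xx}(\0)$ at will, which can be done with a $C^1$-small perturbation. Thus, on a punctured neighborhood of $0$, we have $\phi_Y>\phi_X$ for one system and $\phi_Y<\phi_X$ for the other.

Near the origin an equivalence either is increasing on $\s$ and preserves the half-planes, or is decreasing on $\s$ and exchanges them. It conjugates $(\phi_X,\phi_Y)$ to $(\tilde\phi_X,\tilde\phi_Y)$ in the first case, and to $(\tilde\phi_Y,\tilde\phi_X)$ in the second. In both cases it preserves the sign of $\phi_Y-\phi_X$. So $Z^0$ is not equivalent to both $Z_+$ and $Z_-$.

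\emph{Opposite visibility, with sliding and $\gamma=0$.} We multiply $Y^2$ by $1\pm\e$, so that $\kappa=1\pm\e$. The region $\s^s$ does not change, and by \eqref{gamma} the two values of $\gamma$ have opposite signs. The flow on $\s^s$ points towards the origin for one system and away from it for the other. Again $Z^0$ is not equivalent to both.

These two cases complete the proof of (i), and in both $Z^0\notin\Lambda^F$.

\emph{The resonant case.} The same perturbation gives $\kappa=2(1\pm\e)$. When $t\ne0$, an arc of $Y$ in the lower half-plane joins the visible fold $u=t$ to the point $u=-t$. Consider the property
\begin{center}
(P)\quad there is a pseudo-equilibrium strictly between the two ends of this arc.
\end{center}
Along a versal unfolding of $Z^0$, $Z_+$ or $Z_-$, and for small $\alpha\neq0$, the arc and the segment between its ends lie in $W$. So (P) is preserved by equivalences between such systems. By \eqref{theta}, applied at $Z_\pm$, property (P) means $|\theta|<1$. It holds for all small $\alpha\ne0$ in a versal unfolding of $Z_+$, and for no small $\alpha\ne0$ in one of $Z_-$. A versal unfolding of $Z^0$ cannot be weakly equivalent to both, and so $Z^0\notin\Lambda^F$.
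\end{proof}

\begin{exmp}[A resonant fold-fold]
Let
\[
X=(1,\,x-\alpha),\qquad Y=(-1,\,-\kappa x),\qquad\kappa>1 .
\]
Here $T_X=\alpha$, $T_Y=0$, $\phi_Y(x)=-x$ and $Q=\alpha/(1-\kappa)$. The system with $\kappa=2$ and $\alpha=0$ satisfies (C), with $\gamma=1/3$. For $\alpha>0$, the arc of $Y$ which ends at the pseudo-node $Q$ starts in the crossing region if $\kappa>2$, and in the escaping region if $\kappa<2$. For $\kappa=2$ it lies on the parabola $y=x^2-\alpha^2$ and starts at the visible fold. Thus a second bifurcation curve, $\kappa=2$, meets the curve $\alpha=0$ at the resonant system.
\end{exmp}

\section{Appendix}

\subsection{Proof of Lemma \ref{parameter}}

By Lemma \ref{chart}, $t$ is $C^1$ in $\alpha$ and $R_\alpha(u)$ is $C^1$ in $(\alpha,u)$. Since $t$ is the product of $\lambda$ and a continuous nonvanishing factor, versality allows us to take $t=\alpha$. Differentiating $R_\alpha(-\alpha)=\alpha$ gives $\partial_\alpha R=2$ at $(0,0)$. So there is $\sigma>0$ such that $R_\alpha(u)$ and $\tilde R_\alpha(u)$ increase with $\alpha$ for $0\le\alpha,u\le\sigma$. Fix $j\geq1$ so large that
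\[
s=R_0^{-j}(3\rho/4)\qquad\text{and}\qquad\tilde s=\tilde R_0^{-j}(3\rho/4)
\]
are both smaller than $\sigma$.

By induction there are numbers $s=\alpha_0>\alpha_1>\dots>0$ such that $\alpha\mapsto R_\alpha^n(\alpha)$ increases continuously from $0$ to $s$ on $[0,\alpha_n]$. Indeed, on that interval the next iterate increases from $0$ to $R_{\alpha_n}(s)>s$. Since $d\geq2\alpha$, we have $(2n+1)\alpha_n\le s$, and so $\alpha_n\to0$. For $\alpha\in[\alpha_{n+1},\alpha_n]$ we have $R_\alpha^{-1}(s)\le R^n_\alpha(\alpha)\le s$, and therefore, if $n$ is large,
\[
R_\alpha^{j-1}(s)\le R_\alpha^{n+j}(\alpha)\le R^j_\alpha(s).
\]
As $\alpha\to0$ the two bounds tend to $R_0^{-1}(3\rho/4)$ and $3\rho/4$, which lie in $(\rho/2,\rho)$.

Define $\tilde\alpha_n$ in the same way from $\tilde s$. Let $m$ be the identity for $\alpha\le0$, and the piecewise affine map with $m(\alpha_n)=\tilde\alpha_n$ for $\alpha>0$. For large $n$ and $\alpha\in[\alpha_{n+1},\alpha_n]$, the systems $Z^\alpha$ and $\tilde Z^{m(\alpha)}$ satisfy \eqref{turns} with the exponent $n+j$. \qed

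\begin{thebibliography}{KRG03}

\bibitem[BLS18]{BLS} C. Bonet-Reves, J. Larrosa and T. M-Seara, Regularization around a generic codimension one fold-fold singularity, \emph{J. Differential Equations} 265 (2018); arXiv:1605.02376.

\bibitem[CT14]{CT} T. de Carvalho and D. J. Tonon, Normal forms for codimension one planar piecewise smooth vector fields, \emph{Internat. J. Bifur. Chaos} 24 (2014).

\bibitem[Fil88]{Fil} A. F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.

\bibitem[GST11]{GST} M. Guardia, T. M. Seara and M. A. Teixeira, Generic bifurcations of low codimension of planar Filippov systems, \emph{J. Differential Equations} 250 (2011), 1967--2023.

\bibitem[GT17]{GT} O. M. L. Gomide and M. A. Teixeira, Generic singularities of 3D piecewise smooth dynamical systems, arXiv:1702.00613.

\bibitem[KRG03]{KRG} Yu. A. Kuznetsov, S. Rinaldi and A. Gragnani, One-parameter bifurcations in planar Filippov systems, \emph{Internat. J. Bifur. Chaos} 13 (2003), 2157--2188.

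\bibitem[LTS16]{LTS} J. Larrosa, M. A. Teixeira and T. M-Seara, Generic behavior of a piecewise smooth vector field with non-smooth switching surface, arXiv:1611.03770.

\bibitem[Sil22]{Sil} T. Siller, A missing generic local fold-fold bifurcation in planar Filippov systems, \emph{Internat. J. Bifur. Chaos} 32 (2022).

\bibitem[Tei82]{Tei} M. A. Teixeira, On topological stability of divergent diagrams of folds, \emph{Math. Z.} 180 (1982).

\bibitem[Vis72]{Vis} S. M. Vishik, Vector fields near the boundary of a manifold, \emph{Vestnik Moskov. Univ. Ser. I Mat. Mekh.} 27 (1972).

\end{thebibliography}

\end{document}
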